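# Counting cuts: a short proof of the Colombo–Onti theorem on $q$-convex hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo and Onti proved vanishing and estimation theorems for the Betti numbers of closed $q$-convex hypersurfaces in manifolds with $(n-p)$-nonnegative curvature operator. We give a short proof that quotes no curvature estimate. It uses one counting identity, applied three times, and one inequality for weighted sums. The same argument proves their sharp mean curvature pinching theorem and removes its restriction to degrees at most $n-q$.

## 1. Introduction

Throughout, $\Sigma$ is a closed, connected, oriented manifold of dimension $n\ge3$, immersed as a two-sided hypersurface in a Riemannian manifold $M^{n+1}$. Its principal curvatures are $k_1\le\dots\le k_n$, its mean curvature is $H=\frac1n\sum k_i$, and its Betti numbers are $b_\ell$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the curvature operator of $M$ along $\Sigma$.

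Fix integers $1\le p\le n/2$ and $1\le q\le n-1$, and define continuous functions on $\Sigma$ by
$$
\gamma=\frac{\lambda_1+\dots+\lambda_{n-p}}{n-p},\qquad \sigma=\frac{k_1+\dots+k_q}{q}.
$$
Thus $\gamma\ge0$ says that the ambient curvature operator is *$(n-p)$-nonnegative* along $\Sigma$, and $\sigma\ge0$ says that $\Sigma$ is *$q$-convex*.

The main theorem of Colombo and Onti is the following.

**Theorem A** ([CO, Theorem 1]). *Suppose that $q\le p$, $\gamma\ge0$ and $\sigma\ge0$. Let $q\le\ell\le p$.*

1. *Every harmonic $\ell$-form is parallel, and $b_\ell=b_{n-\ell}\le\binom n\ell$. In particular, if $b_\ell>0$, then $\Sigma$ carries a nonzero parallel $\ell$-form.*
2. *If $\gamma>0$ or $\sigma>0$ at some point, then $b_\ell=b_{n-\ell}=0$.*
3. *If, in the situation of (2), $q=1$, then $\Sigma$ admits a metric of positive Ricci curvature and has finite fundamental group. If also $n=3$, then $\Sigma$ is diffeomorphic to a spherical space form.*

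We also prove their pinching theorem, in a larger range of degrees.

**Theorem B.** *Suppose that $\sigma\ge0$ and $\gamma\ge c$ for a constant $c>0$. Let $1\le\ell\le\min\{p,q-1\}$, and assume*
$$
H\le\frac{n-q}{n}\sqrt{\frac{\ell c}{q-\ell}}.\tag{P}
$$

1. *Every harmonic $\ell$-form is parallel, and $b_\ell=b_{n-\ell}\le\binom n\ell$. Moreover, $b_i=b_{n-i}=0$ for $\ell<i\le p$.*
2. *If (P) is strict at some point, then $b_\ell=b_{n-\ell}=0$. If also $\ell=1$, the conclusions of Theorem A(3) hold.*
3. *If $b_\ell>0$, then equality holds in (P) everywhere, and $\Sigma$ carries a nonzero parallel $\ell$-form.*

In [CO, Theorem 4] the degrees $\ell$ and $i$ are at most $\min\{p,q-1,n-q\}$. Taking $\ell=1$ and $p=\lfloor n/2\rfloor$ in Theorem B shows that, if (P) is strict somewhere, $\Sigma$ is a rational homology sphere. This holds for every $2\le q\le n-1$, whereas the results of [CO] give it for $q\le\lceil n/2\rceil$.

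### Previous work

The proof in [CO] starts from Poor's form [Po] of the Bochner curvature term and splits it by the Gauss equation.

- The ambient part is estimated by an eigenvalue comparison for the restricted curvature operator, followed by three results of Petersen and Wink [PW, Lemmas 2.1 and 2.2, Proposition 2.5].
- The extrinsic part is identified with an operator diagonalized by Savo [S]. Its least eigenvalue is then located and estimated by a case analysis [CO, Lemmas 6 and 9].

The essential inequality in [PW] is $|\xi\cdot\omega|^2\le\ell|\xi|^2|\omega|^2$, for a bivector $\xi$ acting on an $\ell$-form $\omega$. It is proved there by a computation in components. Other proofs use highest weights [BG] or a complex eigenbasis [W, Section 3]. Wink [W] also improves the intrinsic threshold $n-p$ to $n-p+\varepsilon$ for $p\ge3$, by a longer argument.

The shortest related treatment I know is that of Chow and Wan [CW, Lemmas 2.1 and 3.4], in work on focal radii. They use the count in Lemma 2 below to obtain its consequences (a) and (b). They compute the upper bound on $|\xi\cdot\omega|$ only for coordinate bivectors. For general bivectors one still needs the Petersen–Wink inequality.

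### What is new

The framework remains the Bochner formula and the Gauss equation. The simplifications are these.

- The Petersen–Wink inequality follows in one line from the same count, applied to a family of disjoint pairs. So a single identity supplies all the multilinear algebra.
- We project the ambient eigenbasis to $\Sigma$. The restricted curvature operator is never diagonalized, and no eigenvalue comparison is needed.
- One inequality for weighted sums handles both curvature hypotheses. The case analysis of [CO, Lemma 6] becomes the statement that a product of two nonnegative numbers is nonnegative. This also removes the restriction $\ell\le n-q$.

The statements about Betti numbers in Theorems A and B use only Hodge theory, the Weitzenböck formula and the Gauss equation. For Theorem A(3) we use the theorems of Myers and Hamilton, as [CO] does, and we prove the required deformation of the metric directly.

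## 2. Two elementary lemmas

The first lemma is standard. In the Bochner technique it is known as the weight principle [PW, NPW].

**Lemma 1.** *Let $x_1\le\dots\le x_N$ and $m\in\{1,\dots,N\}$. If weights $w_a\in[0,1]$ have total $W\ge m$, then*
$$
\sum_a w_ax_a\ \ge\ W\,\frac{x_1+\dots+x_m}{m}.
$$

*Proof.* After multiplying the weights by $m/W$, we may assume $W=m$. Comparing term by term gives $\sum_a w_a(x_a-x_m)\ge\sum_{a\le m}(x_a-x_m)$. Add $mx_m$ to both sides. ∎

Let $V$ be an $n$-dimensional Euclidean space, identified with its dual. An orthonormal basis $e_1,\dots,e_n$ of $V$ gives an orthonormal basis $e_I=e_{i_1}\wedge\dots\wedge e_{i_\ell}$ of $\Lambda^\ell V$, indexed by the sets $I=\{i_1<\dots<i_\ell\}$. Write $e_{ij}=e_i\wedge e_j$.

Bivectors act on $V$ as skew-symmetric maps, by
$$(u\wedge v)\cdot z=\langle u,z\rangle v-\langle v,z\rangle u.$$
They act on $\Lambda^\ell V$ as derivations, again skew-symmetrically. If $\iota_i$ denotes contraction with $e_i$, then
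$$
e_{ij}\cdot\omega=e_j\wedge\iota_i\omega-e_i\wedge\iota_j\omega .
$$
Say that $I$ *cuts* the pair $\{i,j\}$ if it contains exactly one of $i,j$. For real numbers $k_1,\dots,k_n$, write $k_I=\sum_{i\in I}k_i$.

**Lemma 2.** *Let $\omega\in\Lambda^\ell V$ have norm one. In any orthonormal basis, with $\omega=\sum_I\omega_Ie_I$,*
$$
|e_{ij}\cdot\omega|^2=\sum_{I\text{ cuts }\{i,j\}}\omega_I^2.\tag{1}
$$
*Consequently:*

(a) $\sum_{i<j}k_ik_j\,|e_{ij}\cdot\omega|^2=\sum_I k_Ik_{I^c}\,\omega_I^2$ *for all real $k_1,\dots,k_n$;*

(b) $\sum_{i<j}|e_{ij}\cdot\omega|^2=\ell(n-\ell)$;

(c) $|\xi\cdot\omega|^2\le\ell|\xi|^2$ *for every $\xi\in\Lambda^2V$.*

*Proof.* If $I$ does not cut $\{i,j\}$, then $e_{ij}\cdot e_I=0$. On the remaining $e_I$, the bivector $e_{ij}$ acts as a signed permutation, exchanging the indices $i$ and $j$. This proves (1).

The sum of $k_ik_j$ over the pairs cut by $I$ is $k_Ik_{I^c}$, which gives (a). Taking all $k_i=1$ gives (b).

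For (c), use the normal form of a skew-symmetric matrix to choose an orthonormal basis with $\xi=\sum_r\mu_r\,e_{2r-1,2r}$. A set of size $\ell$ cuts at most $\ell$ of the disjoint pairs $\{2r-1,2r\}$. So Cauchy–Schwarz and (1) give
$$
|\xi\cdot\omega|^2\le\Big(\sum_r\mu_r^2\Big)\sum_r|e_{2r-1,2r}\cdot\omega|^2\le\ell\,|\xi|^2.\qquad∎
$$

## 3. Proof of Theorem A

### Step 1: the curvature term

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of $\Sigma$, and let $\mathfrak R$ be its curvature operator. Our convention is $R(X,Y)\omega=-\mathfrak R(X\wedge Y)\cdot\omega$, so the unit sphere has $\mathfrak R=\mathrm{id}$.

The Weitzenböck formula on $\ell$-forms (see [Pe, Chapter 9]) is
$$
\Delta=\nabla^*\nabla+B_\ell,\qquad B_\ell\,\omega=-\sum_{i,j}e_i\wedge\iota_j\big(R(e_i,e_j)\omega\big),
$$
and $B_1=\operatorname{Ric}$. Pairing the terms $(i,j)$ and $(j,i)$ gives $B_\ell\omega=-\sum_{i<j}e_{ij}\cdot(\mathfrak R(e_{ij})\cdot\omega)$. By skew-symmetry we obtain Poor's formula
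$$
\langle B_\ell\omega,\omega\rangle=\sum_{i<j}\big\langle\mathfrak R(e_{ij})\cdot\omega,\ e_{ij}\cdot\omega\big\rangle.\tag{2}
$$

Fix a point of $\Sigma$, a degree $1\le\ell\le p$, and a unit $\ell$-form $\omega$ at that point. Let $e_1,\dots,e_n$ be orthonormal principal directions. Take an orthonormal eigenbasis of the ambient curvature operator, with eigenvalues $\lambda_a$, and let $\xi_a$ be the orthogonal projections of its members to $\Lambda^2T\Sigma$. Then $|\xi_a|\le1$, and
$$
e_{ij}=\sum_a\langle\xi_a,e_{ij}\rangle\,\xi_a,\qquad
\mathfrak R(e_{ij})=\sum_a\lambda_a\langle\xi_a,e_{ij}\rangle\,\xi_a+k_ik_j\,e_{ij}.
$$
The first equation is the projected expansion of $e_{ij}$ in the eigenbasis. The second is the Gauss equation.

Let each equation act on $\omega$, take the inner product with $e_{ij}\cdot\omega$, and sum over $i<j$. Since $\sum_{i<j}\langle\xi_a,e_{ij}\rangle e_{ij}=\xi_a$, formula (2) and parts (a) and (b) of Lemma 2 give
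$$
\ell(n-\ell)=\sum_a|\xi_a\cdot\omega|^2,\qquad
\langle B_\ell\omega,\omega\rangle=\sum_a\lambda_a|\xi_a\cdot\omega|^2+\sum_Ik_Ik_{I^c}\,\omega_I^2.\tag{3}
$$

### Step 2: the estimate

By Lemma 2(c), the weights $w_a=|\xi_a\cdot\omega|^2/\ell$ lie in $[0,1]$. By (3), their total is $n-\ell\ge n-p$. Lemma 1 gives $\sum_a w_a\lambda_a\ge(n-\ell)\gamma$, and hence
$$
B_\ell\ \ge\ \ell(n-\ell)\,\gamma+\min_{|I|=\ell}k_Ik_{I^c}\qquad(1\le\ell\le p).\tag{4}
$$
So far no sign assumption on $\gamma$ or $\sigma$ has been used.

Now assume $\sigma\ge0$ and $q\le\ell\le p$. Both $I$ and $I^c$ have at least $q$ elements. Lemma 1, with weights $0$ and $1$, gives $k_I\ge\ell\sigma\ge0$ and $k_{I^c}\ge(n-\ell)\sigma\ge0$. Therefore
$$
B_\ell\ \ge\ \ell(n-\ell)\,(\gamma+\sigma^2)\qquad(q\le\ell\le p).\tag{5}
$$

### Step 3: Bochner's argument

Suppose $B_\ell\ge h$ for a continuous function $h\ge0$. A harmonic $\ell$-form $\omega$ satisfies
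$$
0=\int_\Sigma\langle\Delta\omega,\omega\rangle\ \ge\ \int_\Sigma\big(|\nabla\omega|^2+h|\omega|^2\big).
$$
So $\omega$ is parallel, and is determined by its value at one point. Hodge theory gives $b_\ell=b_{n-\ell}\le\binom n\ell$. If $\omega\ne0$, then $|\omega|$ is a positive constant, which forces $h\equiv0$.

Taking $h=\ell(n-\ell)(\gamma+\sigma^2)$ proves parts (1) and (2) of Theorem A.

### Step 4: the case $q=1$

Under the hypotheses of part (3), inequality (5) with $\ell=1$ shows that the induced metric $g$ has $\operatorname{Ric}\ge0$ everywhere and $\operatorname{Ric}>0$ at some point. By Aubin [A] and Ehrlich [E], such a metric can be deformed to one with $\operatorname{Ric}>0$. Here is a direct proof. Morse functions are used in a similar way by Yuan [Y].

Choose an open ball $U$ with $\operatorname{Ric}>0$ on $\overline U$. Take a Morse function on $\Sigma$ and move its finitely many critical points into $U$ by a diffeomorphism. This gives a function $\phi$ with $d\phi\ne0$ on the compact set $\Sigma\setminus U$. For $u=e^{s\phi}$, the conformal change formula gives $\operatorname{Ric}(e^{-2tu}g)=\operatorname{Ric}(g)+tS+O(t^2)$, where
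$$
S=(n-2)\nabla^2u+(\operatorname{tr}\nabla^2u)\,g
=s^2u\,\big[(n-2)\,d\phi\otimes d\phi+|d\phi|^2g+O(1/s)\big].
$$
Fix $s$ so large that $S>0$ on $\Sigma\setminus U$. For small $t>0$, the new Ricci tensor is then positive on $\Sigma\setminus U$. It is positive on $\overline U$ by continuity.

By Myers' theorem, $\pi_1(\Sigma)$ is finite. By Hamilton's theorem [H], a closed three-manifold with positive Ricci curvature is diffeomorphic to a spherical space form. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Assume $\sigma\ge0$ and $1\le\ell\le\min\{p,q-1\}$. For a set $I$ of size $\ell$, put
$$
x=k_I,\qquad y=k_{I^c},\qquad\theta=\frac{q-\ell}{n-\ell}\in(0,1).
$$
Both $x+\theta y$ and $y+\theta x$ are sums of the $k_i$ with weights in $[0,1]$. Their total weights are $q$ and $q+(1-\theta)(n-2\ell)\ge q$, respectively. By Lemma 1 both sums are nonnegative, so
$$
0\le(x+\theta y)(y+\theta x)=(1-\theta)^2xy+\theta(x+y)^2.
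$$
Here $x+y=nH$ and $\theta/(1-\theta)^2=(q-\ell)(n-\ell)/(n-q)^2$. Inserting the resulting lower bound for $xy$ into (4) gives
$$
B_\ell\ \ge\ \ell(n-\ell)\left[\gamma-\frac{q-\ell}{\ell}\Big(\frac{nH}{n-q}\Big)^2\right]\qquad\big(1\le\ell\le\min\{p,q-1\}\big).\tag{6}
$$

Now assume $\gamma\ge c>0$ and (P). Since $H\ge\sigma\ge0$, we may square (P). The bracket in (6) is therefore nonnegative, and it is positive wherever (P) is strict. Step 3 gives all the assertions in degree $\ell$, and Step 4 gives the additional ones for $\ell=1$.

Finally, let $\ell<i\le p$. If $i\ge q$, then $B_i>0$ by (5). If $i<q$, the bracket in (6) for degree $i$ is at least
$$
c\Big(1-\frac{q-i}{i}\cdot\frac{\ell}{q-\ell}\Big)>0.
$$
In both cases Step 3 gives $b_i=b_{n-i}=0$. ∎

## 5. Complements

**Sharpness.** The examples of [CO] show that (P) is also sharp in the enlarged range. For $\ell<q$, consider
$$
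S^\ell\big(\sqrt{\ell/q}\big)\times S^{n-\ell}\big(\sqrt{1-\ell/q}\big)\subset S^{n+1}.
$$
Its principal curvatures are $-\sqrt{(q-\ell)/\ell}$ and $\sqrt{\ell/(q-\ell)}$, with multiplicities $\ell$ and $n-\ell$. So $\sigma=0$, equality holds in (P) with $c=1$, and $b_\ell>0$.

**Hamilton's theorem is part of the statement.** Let $(N^3,g)$ be closed, connected and oriented, with $\operatorname{Ric}>0$. In dimension three this means that $\mathfrak R_g$ is $2$-positive. For the metric $dt^2+\cos^2(Kt)\,g$, the slice $t=0$ is totally geodesic, and the ambient curvature operator along it is $\mathfrak R_g\oplus K^2\,\mathrm{id}$. This is $2$-positive for large $K$. Thus Theorem A(3) implies that $N$ is a spherical space form, and any proof of it must use or reprove Hamilton's theorem.

**Bounds involving the diameter.** The estimates of [CO, Theorems 3 and 5] follow from (5) and (6) through the same analytic result as in [CO], which we do not simplify. That result is due to Li and Gallot, and is stated in [PW, Theorem 1.9]:

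> Let $\kappa\le0<\delta$. If $\operatorname{Ric}\ge(n-1)\kappa$, $\operatorname{diam}\Sigma\le D$ and $B_\ell\ge\delta\kappa$, then $b_\ell\le\binom n\ell\exp\big(C(n,\kappa D^2)\sqrt{-\delta\kappa D^2}\big)$. Moreover, there is $\varepsilon(n,\delta)>0$ such that $\kappa D^2\ge-\varepsilon(n,\delta)$ implies $b_\ell\le\binom n\ell$.

Suppose $\sigma\ge0$, $\operatorname{diam}\Sigma\le D$, and $\gamma\ge c$ with $c\le0$.

- If $q\le\ell\le p$ and $\operatorname{Ric}\ge(n-1)c$, use (5) with $\kappa=c$ and $\delta=\ell(n-\ell)$. This gives [CO, Theorem 3].
- If $\ell\le\min\{p,q-1\}$, let $\kappa_\ell$ be the minimum over $\Sigma$ of the bracket in (6), with $c$ in place of $\gamma$. Then $\kappa_1\le\kappa_\ell\le0$ and $\operatorname{Ric}\ge(n-1)\kappa_1$. If $\kappa_\ell=0$, Step 3 applies. Otherwise take $\kappa=\kappa_1$, with $\delta=\ell(n-\ell)\kappa_\ell/\kappa_1$ for the first bound and $\delta=\ell(n-\ell)$ for the second. This gives [CO, Theorem 5], again without the restriction $\ell\le n-q$.
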